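\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\tr}{\mathrm{train}}
\newcommand{\ca}{\mathrm{cal}}
\newcommand{\te}{\mathrm{test}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}

\title{Split Conformal Prediction and Mixing Data:\\ A Proof by Counting Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Split conformal prediction (CP) approximately keeps its nominal coverage on stationary $\beta$-mixing data. Oliveira, Orenstein, Ramos and Romano proved this through blocking and Bernstein's inequality, and Barber and Pananjady later obtained a faster rate through switch coefficients. We give a simpler proof, which uses only the definition of $\beta$-mixing and a count of ranks: once a few neighboring observations are ignored, any calibration point can stand in for the test point. This one comparison handles trained scores, every test time, and both sides of the bound. It gives the faster rate, and it implies the marginal coverage theorem of Oliveira et al.\ with its original constants.
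\end{abstract}

\section{Introduction}

Conformal prediction \citep{vovk2005} turns the output of an arbitrary model into a prediction set. Its split version \citep{papadopoulos2002,lei2018} takes observations $Z_t=(X_t,Y_t)$ and (a) fits a score $\widehat s(x,y)$ on training data; (b) evaluates it on $n$ calibration points; (c) finds the empirical $(1-\alpha)$-quantile $\widehat q$ of these values; and (d) reports
\[
C_{1-\alpha}(x):=\{y:\widehat s(x,y)\le \widehat q\,\}.
\]
For exchangeable data, the analysis is a count. About a fraction $1-\alpha$ of the calibration points have rank below $(1-\alpha)n$, and the test point behaves like any one of them.

A time series does not have this symmetry. The main theorem of \citet{oliveira2024} says that, nevertheless, every test point $Z_i$ satisfies
\begin{equation}\label{eq:goal}
\Prob[Y_i\in C_{1-\alpha}(X_i)]\ge 1-\alpha-\eta
\end{equation}
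with a small penalty $\eta$, and that a matching upper bound holds for continuous scores. The theorem comes in two forms. Their Theorem~1 \emph{assumes} concentration and decoupling of the scores. Their Theorem~4 gives an explicit $\eta$ for every stationary $\beta$-mixing process. Nearly all the work lies in the second form, whose proof combines a blocking lemma, a variance estimate, Bernstein's inequality and population quantiles.

The point of this paper is that the count from the exchangeable case already suffices. Ignore the observations within distance $a$ of a calibration point. That point is then almost independent of everything that remains, the training data included, so it can be traded for the test point. Ignoring $2a-1$ observations changes a rank by at most $2a-1$. This leads to \eqref{eq:goal} with
\[
\eta=\frac{3a-2}{n}+4\beta(a),\qquad\text{for any integer } a\ge1 .
\]
For instance, if $\beta(12)=0$ and $n=10\,000$, the penalty is $0.0034$. The penalty of \citet{oliveira2024} always exceeds $n^{-1/2}$, which here is $0.01$.

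This paper contributes the following:
\begin{itemize}
\item A self-contained proof, shorter than a page, of two-sided marginal coverage for stationary $\beta$-mixing data (Theorem~\ref{thm:main});
\item A check that this bound implies Theorem~4 of \citet{oliveira2024} for every choice of its parameters (Corollary~\ref{cor:oorr});
\item For completeness, a one-paragraph version of their argument for the abstract form of the theorem (Theorem~\ref{thm:abstract});
\item Two extensions of the rank proof, to conditional coverage and to non-stationary data (Theorems~\ref{thm:cond} and~\ref{thm:nonstat}).
\end{itemize}
All proofs are given in full in the appendices.

\section{Related Works}

The closest work, and the simplest earlier approach we know, is that of \citet{barber2026}. They were the first to replace the square-root rate by a penalty of order $a/n+\beta(a)$, and they show that their bound is essentially sharp. We owe to them the idea of deleting a window of observations and averaging over its position. Their argument defines two deletion operators, measures the distance between the resulting vectors by a switch coefficient, bounds that coefficient by $\beta$, and applies a stability property of quantiles. It moves a whole initial segment of the calibration series to the end, so that the last point of the segment lands on the next time step. This separates the segment from the training data, and trained scores require a further analysis. The upper bound is another separate result.

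Our proof moves a single calibration point to the test position and leaves its past in place. The training data are simply part of that past, so they need no step of their own. The test time is arbitrary, and the two sides of the bound come from the same comparison. No auxiliary coefficient or quantile lemma appears. The price is in the constants: for a score fixed in advance, those of \citet{barber2026} are smaller than ours. They also treat scores with memory explicitly.

The other ingredients have precedents too. \citet{barber2023} swap the test point with each calibration point and average the total variation costs. They keep the neighbors, so these costs can be large for a time series. Removing the neighbors of a point in order to decouple it is used in the stability bounds of \citet{mohri2010}, and \citet{jiang2026} build a jackknife method on left-out windows. Applying the definition of $\beta$ at successive gaps goes back at least to \citet{yu1994}. Other recent analyses of split CP under dependence treat Markov chains \citep{zheng2024}, calibration-conditional coverage \citep{ramos2026} and functional dependence \citep{zhai2026}.

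\section{Theoretical Results}

Let $Z_t=(X_t,Y_t)$ take values in a measurable space $\mathcal X\times\mathcal Y$. We label time so that the training data are $Z_\tr=(Z_{1-n_\tr},\dots,Z_0)$, the calibration indices are $[n]=\{1,\dots,n\}$, and every test index $i$ satisfies $i>n$. Thus $n$ is the calibration size. For a measurable real function $s$, set $\widehat s(z):=s(Z_\tr,z)$ and $S_t:=\widehat s(Z_t)$. Fix $\alpha\in(0,1)$. The threshold $\widehat q$ is the $\lceil(1-\alpha)n\rceil$-th smallest of $S_1,\dots,S_n$.

Except in Theorem~\ref{thm:nonstat}, all $Z_t$ have the same law, and $Z_*=(X_*,Y_*)$ denotes an independent point with that law. We call the score \emph{continuous} if the conditional law of $\widehat s(Z_*)$ given $Z_\tr$ almost surely has no atoms. This does not exclude ties among the calibration scores.

\subsection{Marginal Guarantees for Stationary $\beta$-Mixing Data}\label{sec:mixing}

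Write $\dTV(P,Q)=\sup_E|P(E)-Q(E)|$ and $j\wedge a=\min\{j,a\}$. The mixing coefficients of a stationary process $(Z_t)_{t\in\mathbb Z}$ form the non-increasing sequence\footnote{Some authors double $\dTV$. Our results hold under that convention as well, since the proofs work with any non-increasing upper bound for $\beta$.}
\[
\beta(a):=\dTV\bigl(\Law(Z_{\le0},Z_{\ge a}),\ \Law(Z_{\le0})\otimes\Law(Z_{\ge a})\bigr).
\]
For an integer $a\ge1$, define
\begin{equation}\label{eq:Delta}
e_j:=\min\{1,\ 2\beta(a)+2\beta(j\wedge a)\},\qquad
\Delta(a):=\frac{2a-1}{n}+\frac1n\sum_{j=1}^n e_j .
\end{equation}
Here $e_j$ is the cost of trading the $j$-th calibration point for the test point. It is at most $4\beta(a)$, except possibly for the $a-1$ points nearest to the training data. Hence $\Delta(a)\le(3a-2)/n+4\beta(a)$.

\begin{theorem}[Marginal coverage by ranks]\label{thm:main}
Let $(Z_t)$ be stationary. For every integer $a\ge1$ and every $i>n$,
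\[
\Prob[Y_i\in C_{1-\alpha}(X_i)]\ge1-\alpha-\Delta(a).
\]
If the score is continuous, then also $\Prob[Y_i\in C_{1-\alpha}(X_i)]\le1-\alpha+\Delta(a)$.
\end{theorem}

The penalty is $1/n$ for independent data, and $O(n^{-1}\log n)$ under geometric mixing for a suitable $a$.

We now recall the penalty of \citet{oliveira2024}. Given $\delta_\ca\in(0,1)$, call a triple of positive integers $(a,m,r)$ \emph{admissible} if
\[
2ma=n-r+1\qquad\text{and}\qquad \delta':=\delta_\ca-4(m-1)\beta(a)-\beta(r)>0 .
\]
With $L:=\log(4/\delta')$ and $\widetilde\sigma(a)^2:=\frac14+\frac2a\sum_{j=1}^{a-1}(a-j)\beta(j)$, their penalty is
\begin{equation}\label{eq:eta}
\eta:=\inf_{(a,m,r)\text{ admissible}}\left\{\widetilde\sigma(a)\sqrt{\frac{4L}{n-r+1}}+\frac{L}{3m}+\frac{r-1}{n}\right\}+\delta_\ca+\beta(i).
\end{equation}
In our labeling, $i$ is the distance from the training data to the test point. Values $\delta_\ca\ge1$ give a vacuous bound.

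\begin{corollary}[Theorem 4 of \citealp{oliveira2024}]\label{cor:oorr}
Let $(Z_t)$ be stationary and $\beta$-mixing, and let $\eta$ be as in \eqref{eq:eta}. For every $i>n$,
\[
\Prob[Y_i\in C_{1-\alpha}(X_i)]\ge1-\alpha-\eta .
\]
If the score is continuous, then $\bigl|\Prob[Y_i\in C_{1-\alpha}(X_i)]-(1-\alpha)\bigr|\le\eta$.
\end{corollary}

The proof shows more: both the square-root term and $\beta(i)$ can be deleted from \eqref{eq:eta}.

\subsection{Guarantees under Concentration and Decoupling}\label{sec:abstract}

The abstract form of the theorem makes no mixing assumption. Let $F(t):=\Prob[\widehat s(Z_*)\le t\mid Z_\tr]$. Let $\widehat F_\ca$ and $\widehat F_\te$ be the empirical distribution functions of the calibration scores and of the scores in a finite test set. Consider the following hypotheses, each required for every real threshold $q$ that is a measurable function of $Z_\tr$:
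\begin{align}
\Prob\bigl[|\widehat F_\ca(q)-F(q)|>\varepsilon_\ca\bigr]&\le\delta_\ca,\label{eq:cal}\\
\bigl|\Prob[S_i\le q]-\E F(q)\bigr|&\le\varepsilon_\tr,\label{eq:dec}\\
\Prob\bigl[|\widehat F_\te(q)-F(q)|>\varepsilon_\te\bigr]&\le\delta_\te.\label{eq:test}
\end{align}
Note that $\widehat F_\te(\widehat q\,)$ is the fraction of test points that are covered.

\begin{theorem}[Theorems 1 and 2 of \citealp{oliveira2024}]\label{thm:abstract}
Assume \eqref{eq:cal}.
\begin{enumerate}
\item[(a)] Under \eqref{eq:dec}, $\Prob[Y_i\in C_{1-\alpha}(X_i)]\ge1-\alpha-\varepsilon_\ca-\delta_\ca-\varepsilon_\tr$. If the score is continuous, this probability is within $\varepsilon_\ca+\delta_\ca+\varepsilon_\tr$ of $1-\alpha$.
\item[(b)] Under \eqref{eq:test}, $\widehat F_\te(\widehat q\,)\ge1-\alpha-\varepsilon_\ca-\varepsilon_\te$ with probability at least $1-\delta_\ca-\delta_\te$. If the score is continuous, $\widehat F_\te(\widehat q\,)$ is within $\varepsilon_\ca+\varepsilon_\te$ of $1-\alpha$ with probability at least $1-2\delta_\ca-2\delta_\te$.
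\end{enumerate}
\end{theorem}

The idea behind this result, to trap $\widehat q$ between two population quantiles, is that of \citet{oliveira2024}. Appendix~\ref{app:abstract} only shortens its execution. Nothing else in this paper depends on it.

\subsection{Extensions to Conditional Coverage and Non-Stationary Data}\label{sec:ext}

For a measurable $G\subset\mathcal X$, let $C_{1-\alpha}(x;G)$ be the prediction set calibrated on those $Z_u$, $u\in[n]$, with $X_u\in G$. If there are none, it may be defined arbitrarily.

\begin{theorem}[Conditional coverage]\label{thm:cond}
Let $(Z_t)$ be stationary and $p:=\Prob[X_*\in G]>0$. For every integer $a\ge1$ and every $i>n$,
\[
\Prob[Y_i\in C_{1-\alpha}(X_i;G)\mid X_i\in G]\ge1-\alpha-\Delta(a)/p .
\]
\end{theorem}

For a non-stationary process, define $\beta(a)$ as the supremum over $t$ of the same distance for the pair $(Z_{\le t},Z_{\ge t+a})$, and keep the definition \eqref{eq:Delta}.

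\begin{theorem}[Marginal coverage without stationarity]\label{thm:nonstat}
For any process $(Z_t)$, every integer $a\ge1$ and every $i>n$,
\[
\Prob[Y_i\in C_{1-\alpha}(X_i)]\ge1-\alpha-\Delta(a)-\frac{a-1}{n}-\frac1n\sum_{j=1}^n\dTV\bigl(\Law(Z_j),\Law(Z_i)\bigr).
\]
\end{theorem}

These two bounds have a different form from the conditional and non-stationary results of \citet{oliveira2024}, and we do not claim that they imply them.

\section{Conclusion}

Marginal coverage of split CP on mixing data has the same explanation as on exchangeable data: the test point ranks like a calibration point. Theorem~\ref{thm:main} shows that dependence shifts the rank by the size of one window and the probabilities by a few mixing coefficients. Corollary~\ref{cor:oorr} shows that this loses nothing relative to the concentration approach.

Concentration is still the natural tool for high-probability statements about the covered fraction of a test set. The explicit bound of that kind for mixing data \citep[Theorem~5]{oliveira2024} is a separate result, which we have not reproved. It would be interesting to know whether a rank argument can reach it.

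\appendix

\section{Proofs of Section~\ref{sec:mixing}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $x:=(1-\alpha)n$ and $w:=2a-1$, and define the ranks
\[
R_t:=\#\{u\in[n]:S_u<S_t\}.
\]
Since $\widehat q$ is the $\lceil x\rceil$-th smallest calibration score, $Y_i\in C_{1-\alpha}(X_i)$ if and only if $R_i<x$.

\emph{The trade.} Fix $j\in[n]$ and let
\[
U:=(Z_\tr,Z_1,\dots,Z_{j-a}),\qquad V:=(Z_{j+a},\dots,Z_n),\qquad V':=(Z_j,\dots,Z_{n-a}),
\]
where a range whose end precedes its start is empty. By stationarity, $V$ and $V'$ have the same law.

Each of the triples $(U,Z_j,V)$ and $(U,V',Z_i)$ lists three groups of observations in time order. In each, the first two groups are at distance at least $j\wedge a$, and the last two are at distance at least $a$. Apply the definition of $\beta$ at the second gap and then at the first. By the triangle inequality, the law of each triple is within $b_j:=\beta(a)+\beta(j\wedge a)$ of the product of its three marginals. (If $V$ and $V'$ are empty, only one gap is needed, and it is at least $j\wedge a$.) Up to order, the two products are the same. Therefore
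\begin{equation}\label{eq:trade}
\text{$T:=(U,V,Z_j)$ and $T':=(U,V',Z_i)$ both have laws within $b_j$ of $\Q$,}
\end{equation}
where $\Q:=\Law(U)\otimes\Law(V)\otimes\Law(Z_*)$. In particular, their laws are within $e_j=\min\{1,2b_j\}$ of each other.

\emph{The count.} For a triple of this shape, let $\rho$ be the number of non-training entries of the first two components whose score is strictly below the score of the third. This is a fixed function of the triple, because the first component contains the training data and so determines $\widehat s$. The first two components of $T$ contain all but at most $w$ of the calibration points, and the same is true of $T'$. Hence $\rho(T)\le R_j$ and $R_i\le\rho(T')+w$, and so
\begin{equation}\label{eq:chain}
\Prob[R_j<x-w]\le\Prob[\rho(T)<x-w]\le\Prob[\rho(T')<x-w]+e_j\le\Prob[R_i<x]+e_j .
\end{equation}
For $0<y\le n$, the $\lceil y\rceil$ smallest calibration scores have rank less than $y$. So there are always at least $x-w$ indices $j\in[n]$ with $R_j<x-w$. Averaging \eqref{eq:chain} over $j$ gives
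\[
\frac{x-w}{n}\le\Prob[R_i<x]+\frac1n\sum_{j=1}^ne_j,
\]
which is the lower bound.

\emph{The other side.} Define $R_t^+$ and $\rho^+$ in the same way, but counting ties as well. Under $\Q$ the third component is independent of the first two, so continuity of the score gives $\rho=\rho^+$ $\Q$-almost surely. Since $\rho(T')\le R_i$ and $R_j^+\le\rho^+(T)+w$, \eqref{eq:trade} yields
\[
\Prob[R_i<x]\le\Q[\rho<x]+b_j=\Q[\rho^+<x]+b_j\le\Prob[R_j^+<x+w]+2b_j .
\]
The left side is at most $1$, so the final $2b_j$ may be replaced by $e_j$. At most $x+w$ indices $j\in[n]$ have $R_j^+<x+w$, because the one with the largest score counts all of them. Averaging over $j$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oorr}]
Fix an admissible $(a,m,r)$. The inequality $\log u\ge1-1/u$ at $u=1/(3\delta')$ gives $L/3+\delta'\ge(1+\log12)/3>1$. Hence $L/(3m)+\delta'>1/m$, and
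\begin{equation}\label{eq:compare}
\frac{L}{3m}+\frac{r-1}{n}+\delta_\ca>\frac1m+\frac{r-1}{n}+4(m-1)\beta(a)+\beta(r).
\end{equation}
If $m=1$, the right side is at least $1$, so it is trivially a valid penalty.

Suppose $m\ge2$. We have $e_j\le1$ for $j<r$, $e_j\le2\beta(a)+2\beta(r)$ for $r\le j<a$, and $e_j\le4\beta(a)$ for $j\ge a$. As $n\ge2ma$, fewer than $n/2$ indices fall in the middle case, and $(2a-1)/n<1/m$. Thus
\[
\Delta(a)\le\frac1m+\frac{r-1}{n}+4\beta(a)+\beta(r),
\]
which is at most the right side of \eqref{eq:compare}. In both cases, then, the bounds of Theorem~\ref{thm:main} hold with the left side of \eqref{eq:compare} as the penalty. Take the infimum over admissible triples. The remaining terms of \eqref{eq:eta} are nonnegative.
\end{proof}

\section{Proofs of Section~\ref{sec:abstract}}\label{app:abstract}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $\varphi_\pm:=1-\alpha\pm\varepsilon_\ca$ and $q_\pm:=\inf\{t:F(t)\ge\varphi_\pm\}$. The lower bounds are trivial if $\varphi_-\le0$, and the upper bounds are trivial if $\varphi_+\ge1$. So whichever of $q_\pm$ we need is a real measurable function of $Z_\tr$. Recall that $\widehat q\le t$ if and only if $\widehat F_\ca(t)\ge1-\alpha$. For $h>0$ we have $F(q_--h)<\varphi_-$, so $\widehat q\le q_--h$ implies the event in \eqref{eq:cal} at $q=q_--h$. Likewise $F(q_+)\ge\varphi_+$, so $\widehat q>q_+$ implies that event at $q=q_+$. Letting $h\downarrow0$,
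\[
\Prob[\widehat q<q_-]\le\delta_\ca,\qquad\Prob[\widehat q>q_+]\le\delta_\ca .
\]
At a cost of $\delta_\ca$ each, we may therefore replace $\widehat q$ by $q_-$ in the lower bounds and by $q_+$ in the upper bounds. Now $F(q_-)\ge\varphi_-$, and $F(q_+)=\varphi_+$ if the score is continuous. Applying \eqref{eq:dec} at $q_\pm$ proves (a). Applying \eqref{eq:test} at $q_\pm$, with a union bound, proves (b).
\end{proof}

\section{Proofs of Section~\ref{sec:ext}}

We keep the notation of Appendix~\ref{app:main}.

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Let $N:=\#\{u\in[n]:X_u\in G\}$, and replace the ranks by the centered counts
\[
R_t:=\sum_{u=1}^n\Ind{X_u\in G}\bigl(\Ind{S_u<S_t}-(1-\alpha)\bigr).
\]
Then $R_i<0$ implies $N\ge1$ and $Y_i\in C_{1-\alpha}(X_i;G)$. Let $\rho$ be the corresponding sum over the non-training entries of the first two components of a triple. Each summand lies in $[-(1-\alpha),\alpha]$, so $\rho(T)\le R_j+(1-\alpha)w$ and $R_i\le\rho(T')+\alpha w$. By \eqref{eq:trade},
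\begin{align*}
\Prob[X_j\in G,\ R_j<-w]&\le\Prob[X_j\in G,\ \rho(T)<-\alpha w]\\
&\le\Prob[X_i\in G,\ \rho(T')<-\alpha w]+e_j\le\Prob[X_i\in G,\ R_i<0]+e_j .
\end{align*}
As before, at least $(1-\alpha)N-w$ indices $j\in[n]$ satisfy $X_j\in G$ and $R_j<-w$. Average over $j$, use $\E N=np$, and divide by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstat}]
Repeat the proof of the lower bound in Theorem~\ref{thm:main} with $V=V':=(Z_{j+a},\dots,Z_{n-a+1})$ and $w:=3a-2$. The gaps are still at least $j\wedge a$ and $a$, and at most $w$ calibration points are left out. The two product laws now differ only in the factors $\Law(Z_j)$ and $\Law(Z_i)$. Hence \eqref{eq:chain} holds with $e_j+\dTV(\Law(Z_j),\Law(Z_i))$ in place of $e_j$. Averaging over $j$ finishes the proof.
\end{proof}

\end{document}
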